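\documentclass[10pt,a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\f{\mathcal{F}}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PI}[2]{\left\langle #1 , #2 \right\rangle}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{On the dimensions of nonassociative division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field and let $\kappa$ be an infinite cardinal. It is proved that a (not necessarily associative) division algebra of dimension $\kappa$ over $K$ exists, except when $K$ is algebraically closed and $\kappa<|K|$. Together with the theorem of Bott, Milnor and Kervaire, this determines the dimensions of the real division algebras: they are $1$, $2$, $4$, $8$ and all the infinite cardinals. In particular, there are real division algebras of countably infinite dimension.

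Such algebras can even be finitely generated. A commutative example with one generator is constructed, and also an example with four generators in which every element satisfies a quadratic equation.

The proofs rest on an extension theorem: over a field which is not algebraically closed, every linear space of injective matrices is the restriction of a linear space of invertible matrices.
\end{abstract}

\section{Introduction}

Let $K$ be a field. A division algebra over $K$ is a vector space $A\neq\{0\}$ with a bilinear product, not necessarily associative, such that the equations $ax=b$ and $ya=b$ have unique solutions whenever $a\neq 0$. For instance, the real numbers, the complex numbers, the quaternions and the octonions are real division algebras. The problem of deciding in which dimensions a division algebra exists is a classical one. H. Hopf showed that the dimension of a finite dimensional real division algebra is a power of two, and that it is at most two in the commutative case \cite{hopf1,hopf2}. R. Bott and J. Milnor \cite{BM}, and independently M. Kervaire \cite{Ke}, proved that only $1$, $2$, $4$ and $8$ occur. The finite dimensions over an arbitrary field were studied in \cite{DDH}: the same list is valid over every real closed field, and the dimensions are unbounded if $K$ is neither real closed nor algebraically closed.

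The subject of the present work is the infinite part of this problem. Dimension always means the cardinality of a vector space basis. Every infinite cardinal $\kappa\geq |K|$ is the dimension of a field of rational functions over $K$, so the question concerns the range
\[
\aleph_0\leq\kappa<|K|.
\]
In this range there is a strong constraint. By an argument of S. A. Amitsur \cite{Am}, an associative division algebra of dimension less than $|K|$ is algebraic. Hence, by the theorem of Frobenius, the only associative real division algebras of dimension less than $2^{\aleph_0}$ are $\RR$, $\CC$ and $\HH$.

Without associativity, no real division algebra with dimension in the above range seems to have been known, nor any obstruction to its existence. The two obvious constructions fail. An increasing chain of finite dimensional real division algebras stops at dimension $8$. On the other hand, B. H. Neumann \cite{Ne} embedded nonassociative rings without zero divisors in division rings by adjoining solutions of the equations $ax=b$ and $ya=b$. Over $\RR$ there is a continuum of such equations, and no variant of this embedding theorem can keep the dimension below $2^{\aleph_0}$ in general (Remark \ref{neumann}).

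The problem is solved here for every field. If $K$ is not algebraically closed, each infinite cardinal is the dimension of a commutative division algebra with unit over $K$. If $K$ is algebraically closed, no cardinal in the above range occurs (Theorem \ref{main}). Thus, the dimensions of the real division algebras are $1$, $2$, $4$, $8$ and all the infinite cardinals (Corollary \ref{real}).

More can be said in countable dimension. Over any field which is not algebraically closed, there is an infinite dimensional commutative division algebra which is generated, as an algebra, by a single element. Moreover, any given nonsingular bilinear map between finite dimensional spaces can be made a restriction of its product (Theorem \ref{one generator}). So Zariski's lemma \cite{Za}, which states that a finitely generated $K$-algebra that is a field has finite dimension, fails without associativity. Over $\RR$ there is also an infinite dimensional, finitely generated division algebra in which every non-scalar element generates a copy of $\CC$ (Theorem \ref{quadratic}). Hence the analogue of the Kurosh problem has a negative answer for real power-associative division algebras.

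The closest earlier examples are one-sided. J. A. Cuenca \cite{Cu} and A. Rodr\'{\i}guez Palacios \cite{Ro} constructed infinite dimensional absolute valued algebras in which the nonzero left multiplications are bijective, and A. Elduque and J. M. P\'erez \cite{EP} obtained infinite dimensional composition algebras with a one-sided unit. These examples come from representations of Clifford algebras, and such representations are used here as well. However, two-sided division is incompatible with a multiplicative norm or quadratic form in infinite dimension \cite{Wr,Ka}, so the multiplications must be allowed to be much more general.

The construction has two ingredients. The first one is an extension theorem: if $K$ is not algebraically closed, every nonsingular bilinear map between finite dimensional spaces extends to a bilinear map, still between finite dimensional spaces, whose nonzero left multiplications are all bijective (Theorem \ref{completion}). In this way, all the equations $ax=b$ with $a$ and $b$ in given finite dimensional spaces are solved at once, at the cost of finitely many new dimensions. The second one, as in \cite{Ne}, is the free adjunction of the products which are still undefined. In uncountable dimension these two operations have to be carried out coherently over all the finite subsets of an index set.

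Section 2 fixes the terminology and recalls two known facts. The extension theorem is proved in Section 3. The finitely generated examples are built in Section 4, and Section 5 treats arbitrary infinite cardinals.

\section{Preliminaries}

All the vector spaces are taken over a field $K$. An \emph{algebra} is a vector space $A$ with a bilinear product. For $a\in A$, the operators of left and right multiplication by $a$ are denoted by $L_a$ and $R_a$. Thus, $A\neq\{0\}$ is a \emph{division algebra} if $L_a$ and $R_a$ are bijective for every $a\neq0$. The subalgebra generated by a subset is the smallest subspace which contains it and is closed under products; no divisions are allowed.

Given a vector space $N$, $\Sym^2N$ stands for the part of degree two of its symmetric algebra, and $n\vee n'\in \Sym^2 N$ is the product of $n,n'\in N$. Once a basis of $N$ is chosen, the symmetric algebra is a polynomial ring. In particular, $n\vee n'\neq 0$ if $n$ and $n'$ are nonzero.

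\subsection{Division algebras of small dimension}

The next result is the argument of \cite{Am}, which does not require associativity. Its short proof is included.

\begin{prop}\label{small}
Let $A$ be a division algebra with $\dim A<|K|$. Let $a,b\in A$ with $b\neq0$, and set $T=L_b^{-1}L_a$. Then, for each $c\in A$ there is a nonzero polynomial $p\in K[t]$ such that $p(T)c=0$. If $K$ is algebraically closed, then $\dim A=1$.
\end{prop}

\begin{proof}
If $a\in Kb$, then $T$ is a scalar. Otherwise, $T-\lambda=L_b^{-1}L_{a-\lambda b}$ is bijective for every $\lambda\in K$. Since $\dim A<|K|$, there is a relation
\[
\sum_{i=1}^m\alpha_i(T-\lambda_i)^{-1}c=0,
\]
with distinct $\lambda_i$ and nonzero $\alpha_i$. Hence $p(T)c=0$ for $p=\sum_i\alpha_i\prod_{j\neq i}(t-\lambda_j)$, and $p\neq0$ because $p(\lambda_1)\neq0$.

If $K$ is algebraically closed and $a\notin Kb$, then $p(T)$ is a product of bijective operators. This is impossible for $c\neq0$. Therefore, $A=Kb$.
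\end{proof}

\begin{rem}\label{neumann}
The algebra $\RR[t]$ has countable dimension and no zero divisors, but it cannot be embedded in a real division algebra of dimension less than $2^{\aleph_0}$. Indeed, the choice $a=t$ and $b=c=1$ would give $p(T)c=p\neq0$ for every nonzero polynomial $p$.
\end{rem}

\subsection{Bilinear maps and ground fields}

Let $\mu:V\times W\to U$ be a bilinear map. For $x\in V$, the operator $\mu_x:W\to U$ is given by $\mu_xw=\mu(x,w)$. The map $\mu$ is \emph{nonsingular} if $\mu_x$ is injective for every $x\neq0$; see \cite{Sh} for an account of these maps. It will be called \emph{invertible} if $\mu_x$ is bijective for every $x\neq0$. An \emph{extension} of $\mu$ is a bilinear map $\mu':V\times W'\to U'$, where $W\subseteq W'$ and $U\subseteq U'$, which agrees with $\mu$ on $V\times W$. When there is no risk of confusion, $\mu(x,w)$ is written as $xw$.

The Artin--Schreier theorem states that a field whose algebraic closure has finite degree over it is either algebraically closed or real closed, see e.g. \cite{La}. The following consequence is well known, cf. \cite{DDH}.

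\begin{lem}\label{fields}
If $K$ is neither algebraically closed nor real closed, then $K[t]$ contains irreducible polynomials of arbitrarily large degree.
\end{lem}

\begin{proof}
Suppose that the degrees are bounded. Then $K$ is perfect, since in characteristic $p$ all the polynomials $t^{p^n}-c$ with $c\notin K^p$ are irreducible. Thus, the finite extensions of $K$ are simple, and their degrees are bounded. An extension of maximal degree is algebraically closed, so the Artin--Schreier theorem applies.
\end{proof}

\section{The extension of a nonsingular bilinear map}

In this section $V$, $W$ and $U$ are nonzero finite dimensional spaces, and $\mu:V\times W\to U$ is nonsingular. The aim is to find an invertible extension of $\mu$ between finite dimensional spaces. By Lemma \ref{fields}, there are two kinds of fields to be considered.

\subsection{An invertible extension. The real closed case.}

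Over a real closed field, the nullspace of the transpose $\mu_x^*$ is a complement of the range of $\mu_x$. Equivalently, the block matrix
\[
\begin{pmatrix}\mu_x&I\\0&\mu_x^*\end{pmatrix}:W\oplus U\to U\oplus W
\]
is invertible for $x\neq0$. This matrix is not linear in $x$, because of the entry $I$. The defect is removed with the help of a Clifford algebra.

\begin{prop}\label{real closed}
If $K$ is real closed, then $\mu$ has an invertible extension $\mu':V\times W'\to U'$ with $W'$ and $U'$ finite dimensional.
\end{prop}

\begin{proof}
Fix positive definite inner products on $V$, $W$ and $U$. The transpose $\mu_x^*:U\to W$ depends linearly on $x$. If $x\neq0$, then $\mu_x^*\mu_x$ is injective, because $\PI{\mu_x^*\mu_xw}{w}=\PI{\mu_xw}{\mu_xw}$.

Let $S$ be the Clifford algebra of the form $q(x)=\PI{x}{x}$ on $V$. It is a finite dimensional associative algebra with unit which contains $V$, and $x^2=q(x)1$ for $x\in V$. Let $E_x:S\to S$ be the left multiplication by $x$, so that $E_x^2=q(x)I$. Choose a subspace $S_0$ with $S=K1\oplus S_0$, and set
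\[
W'=W\oplus(U\otimes S)\oplus(W\otimes S_0),\qquad U'=(U\otimes S)\oplus(W\otimes S).
\]
Both spaces have dimension $(\dim U+\dim W)\dim S$. Identify $U$ with $U\otimes1\subseteq U'$, and define
\[
\mu'_x(w,y,z)=\big(\,\mu_xw\otimes1+(I\otimes E_x)y\,,\ (\mu_x^*\otimes I)y+(I\otimes E_x)z\,\big).
\]
This map is bilinear and it extends $\mu$. It only remains to see that $\mu'_x$ is injective for $x\neq0$.

Suppose that $\mu'_x(w,y,z)=0$. Applying $I\otimes E_x$ to the first coordinate gives
\[
q(x)y=-(I\otimes E_x)(\mu_xw\otimes1).
\]
Substituting this in the second coordinate, one obtains
\[
(I\otimes E_x)\big(q(x)z-\mu_x^*\mu_xw\otimes1\big)=0.
\]
Since $E_x$ is invertible, $q(x)z=\mu_x^*\mu_xw\otimes1$. The left-hand side lies in $W\otimes S_0$ and the right-hand side lies in $W\otimes1$, so both of them vanish. Hence $z=0$ and $w=0$, and then $y=0$.
\end{proof}

\subsection{An invertible extension. The general case.}

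Over the remaining fields, an algebraic element of large degree can play the role of a set of indeterminates.

\begin{prop}\label{large degree}
If $K[t]$ contains irreducible polynomials of arbitrarily large degree, then $\mu$ has an invertible extension $\mu':V\times W'\to U'$ with $W'$ and $U'$ finite dimensional.
\end{prop}

\begin{proof}
Identify $W$ with $K^m$ and $U$ with $K^n$. For $x\neq0$, $\mu_x$ is then an $n\times m$ matrix of rank $m$. Let $\theta$ be algebraic over $K$ of degree at least $2^{mn}$, and set $F=K(\theta)$. Let $B$ be an $m\times n$ matrix whose entries are, in some order,
\[
\theta^{2^k},\qquad 0\leq k<mn.
\]
The products over distinct sets of entries of $B$ are distinct powers $\theta^j$ with $0\leq j<2^{mn}$. So they are linearly independent over $K$.

This has two consequences. First, the entries of a row of $B$ are linearly independent over $K$, and thus $B:K^n\to F^m$ is injective. Second, for a set $J$ of $m$ indices, let $B_J$ be the submatrix formed by the corresponding columns. Each $\det B_J$ is a sum, with coefficients $\pm1$, of distinct products of entries, and no product appears for two different sets $J$. Hence the minors $\det B_J$ are linearly independent over $K$. By the Cauchy--Binet formula,
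\[
\det(B\mu_x)=\sum_J\det(B_J)\det\big((\mu_x)^J\big),
\]
where $(\mu_x)^J$ is formed by the rows of $\mu_x$ with indices in $J$. If $x\neq0$, the minors $\det((\mu_x)^J)$ belong to $K$ and they are not all zero. Therefore, $\det(B\mu_x)\neq0$.

Now take $W'=U'=F^m$, regarded as vector spaces over $K$. Embed $W=K^m$ in $W'$ in the natural way, and embed $U=K^n$ in $U'$ by means of $B$. Then $\mu'_x=B\mu_x:F^m\to F^m$ is an invertible extension of $\mu$.
\end{proof}

Lemma \ref{fields} and Propositions \ref{real closed} and \ref{large degree} give the main result of this section.

\begin{teo}\label{completion}
Assume that $K$ is not algebraically closed. Every nonsingular bilinear map $\mu:V\times W\to U$ between nonzero finite dimensional spaces has an invertible extension $\mu':V\times W'\to U'$ with $W'$ and $U'$ finite dimensional.
\end{teo}

In the presence of a unit, the two new spaces can be identified.

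\begin{coro}\label{unital}
Assume that $K$ is not algebraically closed. Let $W\subseteq U$ be finite dimensional spaces, and let $\mu:W\times W\to U$ be nonsingular. Suppose that a nonzero vector $1\in W$ satisfies $\mu(1,w)=w$ for every $w\in W$. Then there are a finite dimensional space $W'\supseteq U$ and an invertible product $W\times W'\to W'$ which extends $\mu$ and satisfies $1u=u$ for every $u\in W'$.
\end{coro}

\begin{proof}
Let $\mu':W\times W''\to W'$ be the invertible extension given by Theorem \ref{completion}. The bijection $\mu'_1:W''\to W'$ is the identity on $W$. Hence
\begin{equation}\label{normalize}
xu=\mu'_x(\mu'_1)^{-1}u,\qquad x\in W,\ u\in W',
\end{equation}
has the required properties.
\end{proof}

\section{Division algebras of countable dimension}

The algebras of this section are unions of finite dimensional spaces $V_0\subseteq V_1\subseteq\cdots$, in which every nonzero element of $V_k$ acts bijectively on $V_{k+1}$. The spaces $V_k$ are not subalgebras, and so the theorem of Bott, Milnor and Kervaire does not restrict them.

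\subsection{Commutative algebras}

In this subsection $K$ is not algebraically closed. A \emph{stage} is a pair of finite dimensional spaces $V\subseteq W$, together with a nonzero vector $1\in V$ and an invertible product $V\times W\to W$, such that
\[
1w=w,\qquad vv'=v'v,\qquad w\in W,\ v,v'\in V.
\]

\begin{lem}\label{step}
Let $(V,W)$ be a stage, and write $W=V\oplus N$. Let $Z$ be a finite dimensional space, and let $\varphi:N\times N\to W\oplus Z$ be a symmetric bilinear map whose component in $Z$ is nonsingular. Then there is a stage $(W,W')$, with $W\oplus Z\subseteq W'$, whose product agrees with the given one on $V\times W$ and with $\varphi$ on $N\times N$.
\end{lem}

\begin{proof}
Define a product $W\times W\to W\oplus Z$ by
\begin{equation}\label{product}
(v+n)(v'+n')=vv'+vn'+v'n+\varphi(n,n'),\qquad v,v'\in V,\ n,n'\in N.
\end{equation}
It is commutative, and it agrees with the given product on $V\times W$. Consider two nonzero factors. If $n$ and $n'$ are both nonzero, their product has a nonzero component in $Z$. Otherwise, one of the factors lies in $V$, and the product is nonzero because $(V,W)$ is a stage. Thus \eqref{product} is nonsingular, and Corollary \ref{unital} applies.
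\end{proof}

\begin{lem}\label{union}
Let $(V_k,V_{k+1})$, $k\geq0$, be stages with the same unit, such that each product extends the preceding one. Then $A=\bigcup_kV_k$ is a commutative division algebra with unit.
\end{lem}

\begin{proof}
Any two elements lie in some $V_k$, so their product is defined and commutative. If $0\neq a\in V_m$, then $L_a$ maps $V_{k+1}$ bijectively onto itself for every $k\geq m$. Hence $L_a=R_a$ is bijective on $A$.
\end{proof}

These lemmas already produce a division algebra of dimension $\aleph_0$. It suffices to start with $V_0=K1$ inside a two dimensional space $V_1$, and to take $Z=\Sym^2N$ and $\varphi(n,n')=n\vee n'$ at every step. The freedom in the choice of $\varphi$ gives more. The device used below to reduce the number of generators, namely to declare new expressions equal to old basis vectors, is classical in embedding theorems for nonassociative algebras, cf. \cite{Zh}. Here it has to be applied without creating zero divisors.

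\begin{teo}\label{one generator}
If $K$ is not algebraically closed, there is a commutative division algebra $A$ with unit over $K$ which has dimension $\aleph_0$ and is generated by one element.

Moreover, given a nonsingular bilinear map $\nu:X\times Y\to Z_0$ between finite dimensional spaces, $A$ can be chosen to contain $X$, $Y$ and $Z_0$ as subspaces, with $xy=\nu(x,y)$ for $x\in X$ and $y\in Y$.
\end{teo}

\begin{proof}
Let $f\in K[t]$ be a power of an irreducible polynomial of degree at least two, with $\deg f\geq5+\dim X+\dim Y$. Set $V_1=K[t]/(f)$, let $a$ be the class of $t$, and set $V_0=K1\oplus Ka$. Since $f$ has no roots in $K$, the nonzero elements of $V_0$ are units of the ring $V_1$. Hence the product of this ring, restricted to $V_0\times V_1$, makes $(V_0,V_1)$ a stage.

The stages $(V_k,V_{k+1})$ are defined recursively. At the same time, a basis $e_0,e_1,\ldots$ is chosen by extending at each step the basis of $V_k$ to a basis of $V_{k+1}$. The stage $(V_k,V_{k+1})$ carries three vectors $g_1,g_2,g_3\in V_{k+1}$ which are products of copies of $a$, and which are linearly independent modulo $V_k$. In particular, the dimensions increase strictly, and $e_k\in V_{k+1}$. For $k=0$, take
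\[
g_1=aa,\qquad g_2=ag_1,\qquad g_3=ag_2.
\]

Suppose that $(V,W)=(V_k,V_{k+1})$ is given. Let $N_1$ be the span of $g_1,g_2,g_3$, and choose a complement of $V$ in $W$ of the form
\[
N=N_1\oplus N_2\oplus N_3\oplus N_4.
\]
If $k=0$, the spaces $N_2$ and $N_3$ are taken as copies of $X$ and $Y$. If $k>0$, they are taken to be zero. Then $\Sym^2N=\bigoplus_{i\leq j}N_i\vee N_j$, where $N_i\vee N_j$ is the span of the corresponding products. For $i<j$ this span is naturally isomorphic to $N_i\otimes N_j$. Define spaces $Z_{ij}$, and a linear map
\[
\Phi:\Sym^2N\to W\oplus Z,\qquad Z=\bigoplus_{i\leq j}Z_{ij},
\]
in the following way.
\begin{enumerate}
\item[i)] Let $\rho=g_1\vee g_2+g_3\vee g_3$, and let $Z_{11}$ be spanned by the five monomials of degree two in $g_1,g_2,g_3$ other than $g_1\vee g_2$. Thus $N_1\vee N_1=K\rho\oplus Z_{11}$. Set $\Phi(\rho)=e_k$, and let $\Phi$ be the identity on $Z_{11}$.
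\item[ii)] If $k=0$, set $Z_{23}=Z_0$ and $\Phi(x\vee y)=\nu(x,y)$ for $x\in N_2$, $y\in N_3$.
\item[iii)] In all the other cases, $Z_{ij}=N_i\vee N_j$ and $\Phi$ is the identity on it.
\end{enumerate}

It is claimed that the component in $Z$ of $\varphi(n,n')=\Phi(n\vee n')$ is nonsingular. Let $n,n'\in N$ be nonzero, and let $n_i\in N_i$ and $n'_j\in N_j$ be their first nonzero components. By symmetry, one can assume that $i\leq j$. The component of $n\vee n'$ in $N_i\vee N_j$ is then $n_i\vee n'_j\neq0$. In case iii) there is nothing else to prove, and in case ii) the claim follows because $\nu$ is nonsingular. In case i), note that the polynomial $\rho$ is irreducible, since it has degree one in $g_1$ and its two coefficients are coprime. So $n_1\vee n'_1\notin K\rho$, and its component in $Z_{11}$ is nonzero. This proves the claim.

Lemma \ref{step} now gives the stage $(V_{k+1},V_{k+2})$. Its product satisfies
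\begin{equation}\label{relation}
g_1g_2+g_3g_3=e_k.
\end{equation}
The three squares $g_ig_i=g_i\vee g_i\in Z_{11}$ are linearly independent modulo $V_{k+1}$, and they are taken as the three vectors of the new stage.

By Lemma \ref{union}, $A=\bigcup_kV_k$ is a commutative division algebra with unit, and its dimension is $\aleph_0$. According to \eqref{relation}, every $e_k$ belongs to the subalgebra generated by $a$. The last assertion follows from ii).
\end{proof}

\subsection{Quadratic algebras}

An algebra with unit is \emph{quadratic} if $1$, $a$ and $a^2$ are linearly dependent for every $a$. Such an algebra is power-associative. Quadratic division algebras were studied by J. M. Osborn \cite{Os}, and the decomposition into scalar and imaginary parts used below is the standard one in that theory. In this subsection $K=\RR$.

Let $W$ be a space with a vector $1$ and a linear functional $\tau$ such that $\tau(1)=1$. The scalars are identified with the multiples of $1$. Set
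\[
\overline{w}=2\tau(w)-w,\qquad w\in W,
\]
and write $V^\circ=V\cap\ker\tau$ for a subspace $V\subseteq W$. A \emph{quadratic stage} consists of finite dimensional spaces $1\in V\subseteq W$, a functional $\tau$ as above, and an invertible product $V\times W\to W$, such that $1w=w$ for $w\in W$, and
\begin{equation}\label{Q}
v1=v,\qquad \overline{vv'}=\overline{v'}\,\overline{v},\qquad v\overline{v}\in(0,\infty),
\end{equation}
for all nonzero $v,v'\in V$.

In a quadratic stage, $-\tau(xx')$ is an inner product on $V^\circ$. Consequently, $W=V\oplus N$, where
\[
N=\{\,n\in W^\circ\,:\,\tau(xn)=0\ \text{ for every } x\in V^\circ\,\}.
\]
Fix any inner product on $N$.

\begin{lem}\label{quadratic step}
Let $(V,W)$ be a quadratic stage, and let $Z$ be a finite dimensional space. Let $\Phi:\Lambda^2N\to W^\circ\oplus Z$ be a linear map such that $\Phi(n\wedge n')$ has a nonzero component in $Z$ whenever $n\wedge n'\neq0$. Then there is a quadratic stage $(W,W')$, with $W\oplus Z\subseteq W'$, whose functional extends $\tau$ and whose product satisfies
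\begin{equation}\label{qproduct}
(v+n)(v'+n')=vv'+vn'+\overline{v'}n-\PI{n}{n'}+\Phi(n\wedge n'),
\end{equation}
for $v,v'\in V$ and $n,n'\in N$.
\end{lem}

\begin{proof}
Extend $\tau$ by zero on $Z$, and define $W\times W\to W\oplus Z$ by \eqref{qproduct}. This product agrees with the given one on $V\times W$, and $1$ is a two-sided unit. For $y=x+n$ and $y'=x'+n'$ in $W^\circ=V^\circ\oplus N$,
\[
yy=xx-\PI{n}{n},\qquad \tau(yy')=\tau(xx')-\PI{n}{n'}.
\]
Thus, $yy$ is a negative scalar if $y\neq0$, and $\tau(yy')=\tau(y'y)$. By polarization, $yy'+y'y=2\tau(yy')$, that is, $\overline{yy'}=y'y$. It follows that \eqref{Q} holds for all the nonzero elements of $W$.

To see that the product is nonsingular, suppose that $ww'=0$, where $w=v+n$ and $w'=v'+n'$ are nonzero. The product of the given stage is invertible, so $n\neq0$. Since $\overline{w'}\,\overline{w}=0$, also $n'\neq0$. The component of $ww'$ in $Z$ shows that $n'=\lambda n$ for some $\lambda\neq0$. As $\overline{w}=\overline{v}-n$, one can write
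\[
w'=d-\lambda\overline{w},\qquad d\in V.
\]
Hence $wd=\lambda w\overline{w}$ is a nonzero scalar $\alpha$. Then $d\neq0$ and $\overline{d}\,\overline{w}=\alpha$. On the other hand, $\overline{d}d$ is a positive scalar $\beta$, so that
\[
\overline{d}\,\big(\overline{w}-\alpha\beta^{-1}d\big)=0.
\]
Since $\overline{d}\in V$ acts injectively on $W$, this gives $\overline{w}\in V$, which contradicts $n\neq0$.

The proof is finished by applying Corollary \ref{unital}, and extending $\tau$ to $W'$ in any way.
\end{proof}

\begin{teo}\label{quadratic}
There is a real quadratic division algebra of dimension $\aleph_0$ which is generated by four elements. Each of its non-scalar elements spans, together with the unit, a subalgebra isomorphic to $\CC$.
\end{teo}

\begin{proof}
Start with the quadratic stage $V_0=\RR1$, $V_1=\RR1\oplus\RR^4$, where $\ker\tau=\RR^4$. As in the proof of Theorem \ref{one generator}, quadratic stages $(V_k,V_{k+1})$ and a basis $e_0,e_1,\ldots$ with $e_k\in V_{k+1}$ are constructed recursively. Now each stage carries four vectors $g_1,\ldots,g_4\in V_{k+1}$ which are linearly independent modulo $V_k$. For $k=0$ they form a basis of $\RR^4$, and for $k>0$ they are products of the initial ones.

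Given $(V,W)=(V_k,V_{k+1})$, let $n_i$ be the component of $g_i$ in $N$, and extend $n_1,\ldots,n_4$ to a basis $\{n_i\}$ of $N$. Set
\[
\rho=n_1\wedge n_2+n_3\wedge n_4,
\]
and let $Z$ be spanned by the vectors $n_i\wedge n_j$, $i<j$, other than $n_1\wedge n_2$. Then $\Lambda^2N=\RR\rho\oplus Z$. Let $\Phi$ be the identity on $Z$. Since $\rho\wedge\rho\neq0$, no nonzero multiple of $\rho$ has the form $n\wedge n'$. So Lemma \ref{quadratic step} applies for any choice of $\Phi(\rho)\in W^\circ$. By \eqref{qproduct},
\[
g_1g_2+g_3g_4=r+\Phi(\rho),
\]
where $r\in W$ does not depend on this choice. Take $\Phi(\rho)=e_k-r-\tau(e_k-r)$. In the resulting stage $(V_{k+1},V_{k+2})$,
\begin{equation}\label{qrelation}
g_1g_2+g_3g_4\in e_k+\RR1.
\end{equation}
The components in $Z$ of $g_1g_3$, $g_1g_4$, $g_2g_3$ and $g_2g_4$ are linearly independent. These products are taken as the four vectors of the new stage.

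Let $A=\bigcup_kV_k$, which has dimension $\aleph_0$. As in Lemma \ref{union}, $L_a$ is bijective for $a\neq0$. The relations \eqref{Q} hold in $A$, so $R_aw=\overline{L_{\overline{a}}\,\overline{w}}$, and $R_a$ is also bijective. If $a$ is not a scalar, then the square of $a-\tau(a)$ is a negative scalar, and hence $\RR1\oplus\RR a\simeq\CC$. In particular, the subalgebra generated by the four initial vectors contains $1$. By \eqref{qrelation}, it contains every $e_k$.
\end{proof}

\section{Division algebras of arbitrary infinite dimension}

A space of uncountable dimension is not the union of a chain of finite dimensional subspaces. Chains will be replaced by families indexed by finite sets.

Fix a set of infinite cardinality $\kappa$, and let $\f$ be the family of its finite subsets. A \emph{based space} is a vector space $V$ with a basis, in which each basis vector $e$ has a \emph{support} $\sigma(e)\in\f$, and such that
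\[
V(s)=\operatorname{span}\{\,e\,:\,\sigma(e)\subseteq s\,\}
\]
is finite dimensional for every $s\in\f$. Note that $\dim V\leq|\f|=\kappa$. An inclusion $V\subseteq V'$ of based spaces means that the basis of $V$ is part of the basis of $V'$, with the same supports. For a finite family $T\subseteq\f$, set
\[
V[T]=\sum_{t\in T}V(t),
\]
which is $\{0\}$ if $T$ is empty. All these subspaces are spanned by basis vectors. Therefore,
\[
V'[T]\cap V=V[T],\qquad V(s)\cap V[T]=\sum_{t\in T}V(s\cap t).
\]

A bilinear map $V\times W\to U$ between based spaces is \emph{admissible} if the following conditions hold for every $s\in\f$ and every finite family $T\subseteq\f$:
\begin{enumerate}
\item[(a)] if $x\in V(s)$ and $w\in W(s)$, then $xw\in U(s)$;
\item[(b)] if $x\neq0$ belongs to $V(t)$ for all $t\in T$, and $xw\in U[T]$, then $w\in W[T]$;
\item[(c)] if $w\neq0$ belongs to $W(t)$ for all $t\in T$, and $xw\in U[T]$, then $x\in V[T]$.
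\end{enumerate}
For the empty family, both (b) and (c) say that the map is nonsingular. The map is \emph{invertible at} $s$ if its restriction $V(s)\times W(s)\to U(s)$ is invertible. If this holds for every $s\in\f$, then the map itself is invertible.

\begin{prop}\label{based completion}
Assume that $K$ is not algebraically closed. Let $\mu:V\times W\to U$ be admissible, with $V(\emptyset)$ and $W(\emptyset)$ nonzero. Then there are based spaces $W'\supseteq W$ and $U'\supseteq U$, and an admissible extension $\mu':V\times W'\to U'$, which is invertible at every $s\in\f$.
\end{prop}

\begin{proof}
Well-order $\f$ in such a way that sets with fewer elements come first. The sets $s\in\f$ are treated in this order. At the step $s$, the spaces $W$ and $U$ are enlarged by basis vectors whose supports contain $s$. So the spaces $W(t)$ and $U(t)$ change only at the finitely many steps $s\subseteq t$, and they never change after the step $t$. At limit steps, and at the end, unions are taken. The unions are based spaces by the previous observation. They are admissible, since each instance of (a), (b) and (c) involves finitely many vectors.

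Thus, it suffices to describe one step. Suppose that the current map $V\times W\to U$ is admissible, and that it is invertible at every proper subset of $s$. By Theorem \ref{completion}, its restriction to $V(s)\times W(s)$ has an invertible extension
\begin{equation}\label{local}
V(s)\times\big(W(s)\oplus P\big)\to U(s)\oplus Q,
\end{equation}
where $P$ and $Q$ are finite dimensional. Write $V=V(s)\oplus C$, where $C$ is spanned by the remaining basis vectors, and set
\[
\widetilde W=W\oplus P,\qquad\widetilde U=U\oplus Q\oplus(C\otimes P).
\]
Choose bases of $P$ and $Q$, and give the support $s$ to their elements. For basis vectors $e\in C$ and $p\in P$, give the support $\sigma(e)\cup s$ to $e\otimes p$. Then $\widetilde W$ and $\widetilde U$ are based spaces. For $x=x_0+c\in V(s)\oplus C$, $w\in W$ and $p\in P$, define
\[
x(w+p)=xw+x_0p+c\otimes p,
\]
where $x_0p$ is given by \eqref{local}. This extension satisfies (a). Its restriction to $V(s)\times\widetilde W(s)$ is \eqref{local}, and $\widetilde U(s)=U(s)\oplus Q$. So it is invertible at $s$.

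In order to prove (b), let $x\neq0$ belong to $V(t)$ for all $t\in T$, and assume that $x(w+p)\in\widetilde U[T]$. Suppose first that $s\subseteq t$ for some $t\in T$. Then $p\in\widetilde W(t)$ and $xp\in\widetilde U(t)$. Hence $xw\in\widetilde U[T]\cap U=U[T]$, which gives $w\in W[T]$, and $w+p\in\widetilde W[T]$.

Suppose now that no member of $T$ contains $s$, so that $\widetilde U[T]=U[T]$. It is enough to show that $p=0$, because then (b) for the current map applies. Assume that $p\neq0$. The component $c\otimes p$ must vanish, and thus $x\in V(s)$. Moreover,
\[
xp=x(w+p)-xw\in U\cap\big(U(s)\oplus Q\big)=U(s).
\]
It follows that $xw\in U[T\cup\{s\}]$. By (b) for the current map, $w=w_0+w_1$ with $w_0\in W(s)$ and $w_1\in W[T]$. Since $xw_1\in U[T]$,
\[
x(w_0+p)\in U(s)\cap U[T]=\sum_{t\in T}U(s\cap t).
\]
Each $s\cap t$ is a proper subset of $s$, and $x\in V(s\cap t)$. Therefore, $U(s\cap t)=xW(s\cap t)$. Hence $x(w_0+p)=xw_2$ for some $w_2\in W(s)$. As \eqref{local} is nonsingular, $p=w_2-w_0\in W(s)\cap P=\{0\}$, a contradiction.

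It remains to prove (c). For the empty family it is equivalent to (b), so let $T$ be nonempty. Let $w+p\neq0$ belong to $\widetilde W(t)$ for all $t\in T$, and assume that $x(w+p)\in\widetilde U[T]$. If $p=0$, then (c) for the current map applies. If $p\neq0$, every member of $T$ contains $s$, and so $x_0\in V[T]$. Also, the component $c\otimes p$ belongs to $\widetilde U[T]$. Thus the support of each basis vector occurring in $c$ is contained in some member of $T$. Hence $c\in V[T]$, and $x\in V[T]$.
\end{proof}

A \emph{based stage} is a pair of based spaces $V\subseteq W$, together with a basis vector $1\in V$ with empty support and an admissible product $V\times W\to W$ which is invertible at every $s\in\f$, such that $1w=w$ and $vv'=v'v$ for $w\in W$ and $v,v'\in V$.

\begin{lem}\label{based step}
Assume that $K$ is not algebraically closed. For every based stage $(V,W)$ there is a based stage $(W,W')$ whose product agrees with the given one on $V\times W$.
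\end{lem}

\begin{proof}
Let $N$ be spanned by the basis vectors of $W$ which are not in $V$. The space $U=W\oplus\Sym^2N$ is a based space, with $\sigma(e\vee e')=\sigma(e)\cup\sigma(e')$. Define a commutative product $W\times W\to U$ by \eqref{product}, with $\varphi(n,n')=n\vee n'$. It satisfies (a). By commutativity, to prove that it is admissible it suffices to verify (b).

Let $x=v+n\neq0$ belong to $W(t)$ for all $t\in T$, and let $y=v'+n'$ satisfy $xy\in U[T]$. If $n=0$, then $xy\in W[T]$, and $y\in W[T]$ by (b) for the given stage. So assume that $n\neq0$. The component $n\vee n'$ of $xy$ lies in $U[T]$, and this implies that
\[
n'\in W[T].
\]
Indeed, if $T$ is empty, then $n\vee n'=0$ and $n'=0$. If $T$ is nonempty, suppose that a basis vector $e'\notin W[T]$ occurs in $n'$. It does not occur in $n$, because $n\in W[T]$. Hence, for any basis vector $e$ occurring in $n$, the monomial $e\vee e'$ occurs in $n\vee n'$. This is impossible, since $e\vee e'\notin U[T]$.

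Now (a) gives $xn'\in U[T]$. Therefore, $v'x=xy-xn'\in U[T]\cap W=W[T]$. By (c) for the given stage, $v'\in V[T]$. Thus $y\in W[T]$, and the product is admissible.

Proposition \ref{based completion} provides an admissible extension $\mu':W\times W''\to W'$, with $U\subseteq W'$, which is invertible at every $s\in\f$. The bijection $\mu'_1$ is the identity on $W$, and it maps $W''(s)$ onto $W'(s)$ for every $s$. Admissibility and invertibility at $s$ depend only on these subspaces. Hence the product \eqref{normalize} makes $(W,W')$ a based stage.
\end{proof}

The main result of the paper can now be proved.

\begin{teo}\label{main}
Let $K$ be a field and let $\kappa$ be an infinite cardinal. The following conditions are equivalent:
\begin{enumerate}
\item[i)] there is a division algebra of dimension $\kappa$ over $K$;
\item[ii)] there is a commutative division algebra with unit of dimension $\kappa$ over $K$;
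\item[iii)] $K$ is not algebraically closed, or $\kappa\geq|K|$.
\end{enumerate}
\end{teo}

\begin{proof}
It is clear that ii) implies i), and i) implies iii) by Proposition \ref{small}. Assume iii). If $\kappa\geq|K|$, the field of rational functions in $\kappa$ indeterminates over $K$ has cardinality $\kappa$, and so it has dimension $\kappa$.

Suppose that $K$ is not algebraically closed. Let $V_1$ be the based space whose basis consists of a vector $1$ with empty support and, for each singleton in $\f$, one vector with that support. Let $V_0=K1$ act on $V_1$ by scalar multiplication. Then $(V_0,V_1)$ is a based stage. Lemma \ref{based step} gives based stages $(V_k,V_{k+1})$, $k\geq0$, such that each product extends the preceding one. All these products are invertible. Hence the proof of Lemma \ref{union} shows that $A=\bigcup_kV_k$ is a commutative division algebra with unit. Finally, $\dim V_1=\kappa$ and $\dim V_k\leq\kappa$ for every $k$, so that $\dim A=\kappa$.
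\end{proof}

Together with the theorem of Bott, Milnor and Kervaire \cite{BM,Ke}, and with Hopf's theorem on commutative algebras \cite{hopf1}, this gives the complete list over the real numbers.

\begin{coro}\label{real}
A cardinal is the dimension of a real division algebra if and only if it is $1$, $2$, $4$, $8$ or infinite. It is the dimension of a commutative real division algebra if and only if it is $1$, $2$ or infinite.
\end{coro}

\end{document}
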